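\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ddbar}{i\partial\bar\partial}

\title{The failure of Hodge theory on strongly pseudoconcave K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a compact complex $n$-fold becomes K\"ahler after the removal of finitely many disjoint holomorphic balls if and only if it carries a closed real $(1,1)$-form with at least $n-1$ positive eigenvalues at every point. It follows that Hodge theory does not extend to strongly pseudoconcave K\"ahler manifolds. In each dimension $n\ge3$, both Hodge symmetry and the degeneration of the Hodge spectral sequence can fail in all the degrees $1,\dots,n-2$. We also show that in each of these dimensions every finitely presented group is the fundamental group of a strongly pseudoconcave K\"ahler manifold.
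\end{abstract}

\section{Introduction and main results}

Let $U$ be a connected non-compact complex manifold of dimension $n\ge2$. We say that $U$ is \emph{strongly pseudoconcave} if there is a smooth function $\rho:U\to(a,\infty)$, with $a\geq-\infty$, that is strictly plurisubharmonic outside a compact set and has $\{\rho\ge t\}$ compact for all $t>a$. By Andreotti--Grauert \cite{AG62}, the Hodge numbers $h^{p,q}(U)=\dim H^q(U,\Omega^p)$ are then finite for $q\le n-2$. If $U$ is also K\"ahler, one may thus ask whether the identities of compact K\"ahler geometry survive in low degrees:
\begin{equation}\label{eq:hodge}
b_k(U)=\sum_{p+q=k}h^{p,q}(U),\qquad h^{p,q}(U)=h^{q,p}(U),\qquad p+q=k\le n-2 .
\end{equation}

The convex counterpart of this problem is well understood. After work of Grauert--Riemenschneider \cite{GR70}, Ohsawa proved that Hodge decomposition and symmetry hold on strongly pseudoconvex K\"ahler manifolds in degrees larger than $n$ \cite{Oh81}; see also \cite{OT88}. On the concave side, he proved \eqref{eq:hodge} when $U$ is the regular locus of a compact K\"ahler space with isolated singularities \cite{Oh87a,Oh87b}. Degeneration theorems of the same kind for non-complete algebraic manifolds are due to Bauer--Kosarew \cite{BK89} and Arapura \cite{Ar90}. These concave results start from a K\"ahler compactification or an algebraic structure. They leave open whether pseudoconcavity and a K\"ahler metric are enough, and we know of no answer in the literature.

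A strongly pseudoconcave manifold is obtained from any compact complex manifold $X$ by removing points or balls. Points give nothing new: by Miyaoka's theorem \cite{Mi74}, if $X$ is K\"ahler outside a point then $X$ is K\"ahler. Our first result determines exactly what happens for balls. By a \emph{closed ball} in $X$ we mean the image of the closed unit ball of $\CC^n$ under an injective holomorphic map defined on a neighborhood of it. A real $(1,1)$-form is called \emph{$1$-positive} if it has at least $n-1$ positive eigenvalues at every point.

\begin{theorem}\label{thm:main}
Let $X$ be a compact connected complex manifold of dimension $n\ge2$, and let $\theta$ be a smooth real $(1,1)$-form. The following are equivalent.
\begin{itemize}
\item[(i)] There is $u\in C^\infty(X)$ such that $\theta+\ddbar u$ is $1$-positive.
\item[(ii)] There are $v\in C^\infty(X)$ and finitely many pairwise disjoint closed balls such that $\theta+\ddbar v>0$ outside the interiors of these balls.
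\item[(iii)] There is $v\in C^\infty(X)$ such that $\theta+\ddbar v>0$ outside a compact subset of a Stein open set.
\end{itemize}
\end{theorem}

We say that $X$ is \emph{K\"ahler outside balls} if the complement of some finite, non-empty, disjoint union of closed balls is K\"ahler. Such a complement is strongly pseudoconcave, and its boundary components are standard CR spheres.

\begin{coro}\label{cor:char}
A compact connected complex manifold of dimension at least two is K\"ahler outside balls if and only if it carries a smooth closed $1$-positive form. Every compact complex surface has these properties.
\end{coro}

The corollary applies to every holomorphic submersion with one-dimensional compact fibers over a compact K\"ahler manifold. This includes the standard Hopf manifolds, the Calabi--Eckmann manifolds and the Iwasawa manifold.

The substance of Theorem \ref{thm:main} is the implication (i)$\Rightarrow$(ii). We add many small, rapidly varying functions whose complex Hessians have rank one up to a small error. They move the negativity of $\theta$ into thin ellipsoids. Such perturbations are modeled on the corrugations of Nash \cite{Na54}, and their superposition along a fine covering is in the spirit of Lohkamp \cite{Lo94}. The hyperplane field on which $\theta$ is positive need not be integrable, so the difficulty is to keep the ellipsoids disjoint. We achieve this by giving them length of order $r$ and width of order $r^{3/2}$.

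\paragraph{Applications to Hodge theory.}
The problem above has a negative answer in every dimension, and in every positive degree of the range in question.

\begin{theorem}\label{thm:hodge}
For every $n\ge3$ there are strongly pseudoconcave K\"ahler manifolds $U$ and $U'$ of dimension $n$ such that
\[
h^{k,0}(U)\ne h^{0,k}(U)\qquad\text{and}\qquad b_k(U')<\sum_{p+q=k}h^{p,q}(U')\qquad\text{for all }1\le k\le n-2 .
\]
Moreover, $b_1(U)$ is odd, and $U'$ carries a holomorphic $1$-form that is not closed.
\end{theorem}

The failure is not due to a lack of boundary regularity. In both examples the boundary is spherical, and the K\"ahler form is smooth and positive up to the boundary.

\paragraph{Applications to fundamental groups.}
Hodge theory and harmonic maps put strong restrictions on the fundamental groups of compact K\"ahler manifolds \cite{ABCKT}. None of them survives in the pseudoconcave setting.

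\begin{theorem}\label{thm:groups}
Let $G$ be a finitely presented group and $n\ge3$. There is a compact complex $n$-fold with fundamental group $G$ that is K\"ahler outside balls. In particular, $G$ is the fundamental group of a strongly pseudoconcave K\"ahler manifold of dimension $n$.
\end{theorem}

The compact manifolds used here are not new. They are resolved twistor spaces of hyperbolic orbifolds, as in the proof by Panov--Petrunin \cite{PP12} of a theorem of Taubes. The symplectic geometry of such twistor spaces was studied by Reznikov \cite{Re93} and Fine--Panov \cite{FP13}. What we add is a closed $1$-positive form on the resolution, to which Theorem \ref{thm:main} applies.

\paragraph{Organization.}
Section \ref{sec:prelim} collects conventions and standard facts. Theorem \ref{thm:main} and Corollary \ref{cor:char} are proved in Section \ref{sec:balls}, Theorem \ref{thm:hodge} in Section \ref{sec:hodge}, and Theorem \ref{thm:groups} in Section \ref{sec:groups}.

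\section{Preliminaries}\label{sec:prelim}

\subsection{Forms and currents}

We identify real $(1,1)$-forms with Hermitian forms, so that $i\xi\wedge\bar\xi$ corresponds to $V\mapsto|\xi(V)|^2$. A form is $1$-positive exactly when at each point it is positive definite on some complex hyperplane. In particular, $\theta$ is $1$-positive if $\theta+\beta>0$ for a semipositive form $\beta$ of rank at most one.

We will use the following special case of Demailly's regularization theorem \cite[Main Theorem 1.1]{De92}, in which all Lelong numbers vanish.

\begin{theorem}\label{thm:reg}
Let $(X,\omega)$ be a compact Hermitian manifold, and let $T$ be a closed real $(1,1)$-current with continuous local potentials. Suppose that $T\ge\gamma$ for a continuous real $(1,1)$-form $\gamma$. Then for every $\varepsilon>0$ there is a smooth closed real $(1,1)$-form $\theta$ with $\theta\ge\gamma-\varepsilon\omega$.
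\end{theorem}

\subsection{Complements of balls}

For a compact convex set $K\subset\CC^n$, Martineau's theorem states that
\begin{equation}\label{eq:martineau}
H^q_K(\CC^n,\Oc)=0\qquad\text{for }q\ne n;
\end{equation}
see \cite[Section 2.9]{KS90}.

\begin{lemma}\label{lem:complement}
Let $X$ be a compact connected complex manifold of dimension $n\ge2$. Let $U$ be the complement of a finite, non-empty, disjoint union $K$ of closed balls. Then $U$ is strongly pseudoconcave, $\pi_1(U)\simeq\pi_1(X)$, and
\[
H^q(X,\Omega^p)\simeq H^q(U,\Omega^p)\qquad\text{for all $p$ and all }q\le n-2 .
\]
\end{lemma}

\begin{proof}
As the real dimension is at least three, $U$ is connected and has the same fundamental group as $X$. For pseudoconcavity, take a smooth $\rho:U\to(1,\infty)$ that equals $|z|^2$ near each boundary sphere, where $z$ is the coordinate of the corresponding ball. Finally, $\Omega^p$ is trivial near each ball. By excision and \eqref{eq:martineau}, $H^q_K(X,\Omega^p)=0$ for $q\le n-1$. The last assertion follows from the exact sequence of local cohomology.
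\end{proof}

\section{Concentrating the negativity in disjoint balls}\label{sec:balls}

We start with the one-variable profile of the perturbation.

\begin{lemma}\label{lem:profile}
For $0<\kappa<1$ there is a smooth real function $g$ on $\CC$, supported in $\{|\zeta|\le3\}$, such that $h:=\partial^2g/\partial\zeta\partial\bar\zeta$ satisfies
\[
h\ge0\ \text{ on }\{|\zeta|\ge\kappa/2\},\qquad h\ge1\ \text{ on }\{\kappa/2\le|\zeta|\le2\}.
\]
\end{lemma}

\begin{proof}
Choose a smooth radial function $h$, supported in $\{|\zeta|<3\}$, that satisfies the two inequalities. By changing it on $\{|\zeta|<\kappa/2\}$ we can arrange that its integral is zero. Put $g=\frac1\pi\log|\zeta|^2*h$. The mean of $\log|\zeta-\tau|$ over a circle $\{|\tau|=s\}$ with $s\leq|\zeta|$ is $\log|\zeta|$. Hence $g$ vanishes for $|\zeta|\ge3$.
\end{proof}

\begin{prop}\label{prop:concentration}
Let $\theta$ be a smooth $1$-positive form on a compact complex manifold $X$ of dimension $n\ge2$. There are $v\in C^\infty(X)$ and finitely many pairwise disjoint closed balls $E_\nu$ such that $\theta+\ddbar v>0$ outside the interiors of the $E_\nu$.
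\end{prop}

\begin{proof}
Fix a Hermitian form $\omega$, and let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\theta$ with respect to $\omega$. Choose $c>0$ with $\lambda_2\ge2c$ on $X$, and put $K=\{\lambda_1\le c\}$. Then
\begin{equation}\label{eq:offK}
\theta\ge c\,\omega\qquad\text{on }X\setminus K .
\end{equation}
We may assume that $K$ is not empty. On the neighborhood $\{\lambda_1<2c\}$ of $K$ the eigenvalue $\lambda_1$ is simple. Hence the orthogonal complement $H$ of its eigenline is a smooth field of complex hyperplanes there. Put $A=2c-\min_X\lambda_1>0$. If $x\in K$ and $\xi$ is a unit $(1,0)$-covector at $x$ with kernel $H_x$, then
\begin{equation}\label{eq:onK}
\theta+A\,i\xi\wedge\bar\xi\ge2c\,\omega\qquad\text{at }x .
\end{equation}

Let $r>0$ be small and set
\[
\delta=r^{3/2}.
\]
All constants below, including those implicit in $O(\cdot)$, are independent of $r$.

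\medskip
\noindent{\bf Step 1.} We choose adapted charts. Let $\{x_j\}$ be a maximal subset of $K$ whose points are at mutual distance at least $r$. Composing the charts of a fixed finite atlas with affine maps, we obtain holomorphic coordinates
\[
(z_j,w_j)\in\CC^{n-1}\times\CC
\]
that are centered and orthonormal at $x_j$, with $\ker dw_j=H$ at $x_j$. They are defined on balls of radius independent of $j$ and $r$, and they and their inverses have uniformly bounded first and second derivatives. Since $H$ is smooth, we have:
\begin{equation}\label{eq:aligned}
\begin{gathered}
\text{at a point $x$ at distance $O(r)$ from $x_j$, the covector $dw_j(x)$}\\
\text{differs by $O(r)$ from a unit covector with kernel $H_x$.}
\end{gathered}
\end{equation}

Put $P_j=\{|z_j|\le6r,\ |w_j|\le6r\}$. The metric balls of radius $r/2$ about the $x_j$ are disjoint. Comparing volumes, we find a constant $D$ such that each $P_j$ meets at most $D$ of the sets $P_l$.

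Suppose that $P_l$ meets $P_j$. For small $r$ the function $w_j$ is defined on $P_l$. By \eqref{eq:aligned} there is $e_{lj}\in\CC$ with $|e_{lj}|=1$ such that $dw_j-e_{lj}\,dw_l=O(r)$ at $x_l$, and hence on all of $P_l$. Integrating along coordinate segments, we obtain $t_{lj}\in\CC$ and a constant $C_1$ such that
\begin{equation}\label{eq:transition}
|w_j-e_{lj}w_l-t_{lj}|\le C_1r^2\qquad\text{on }P_l .
\end{equation}

\medskip
\noindent{\bf Step 2.} We choose the balls. Let $\nu$ run over the pairs $(j,b)$ with $b\in\delta\ZZ[i]$ and $|b|\le3r$, and put
\[
Q_\nu=\{|z_j|\le6r,\ |w_j-b|\le4\delta\}\subset P_j .
\]
Set $N=19^2D$ and fix $\kappa\in(0,1)$ with $9N\kappa^2<1$. Since $r^2/\delta\to0$, we may assume that
\begin{equation}\label{eq:scale}
C_1r^2\le\kappa\delta .
\end{equation}
If $Q_{(l,b')}$ meets $Q_{(j,b)}$, then \eqref{eq:transition} gives $|e_{lj}b'+t_{lj}-b|\le9\delta$. For given $l,j,b$ this leaves at most $19^2$ values of $b'$. So each $Q_\nu$ meets at most $N$ of the sets $Q_\mu$, itself included.

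We claim that for each $\nu=(j,b)$ one can choose $a_\nu\in\CC$ with $|a_\nu-b|\le\delta$, so that the ellipsoids
\[
E_\nu=\Big\{\frac{|z_j|^2}{(6r)^2}+\frac{|w_j-a_\nu|^2}{(\kappa\delta)^2}\le1\Big\}\subset Q_\nu
\]
are pairwise disjoint. We choose the $a_\nu$ one at a time. When we reach $\nu=(j,b)$, at most $N$ of the ellipsoids already chosen meet $Q_\nu$. By \eqref{eq:transition} and \eqref{eq:scale}, the function $w_j$ maps each of them into a closed disc of radius $2\kappa\delta$. It is therefore enough to choose $a_\nu$ outside at most $N$ closed discs of radius $3\kappa\delta$. Their total area is at most $9N\kappa^2\pi\delta^2<\pi\delta^2$, so they do not cover $\{|a-b|\le\delta\}$. This proves the claim.

In its chart, each $E_\nu$ is a complex affine image of the closed unit ball. So it is a closed ball in $X$.

\medskip
\noindent{\bf Step 3.} We construct the potential. Take $g$ and $h$ from Lemma \ref{lem:profile}. They depend on $\kappa$ but not on $r$. Fix a smooth $\chi:\CC^{n-1}\to[0,1]$, supported in $\{|z|<3\}$ and equal to $1$ on $\{|z|\le2\}$. For $\nu=(j,b)$ put
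\[
v_\nu=\delta^2\,\chi\Big(\frac{z_j}r\Big)\,g\Big(\frac{w_j-a_\nu}\delta\Big),\qquad
\sigma_\nu=\chi\Big(\frac{z_j}r\Big)\,h\Big(\frac{w_j-a_\nu}\delta\Big)\,i\,dw_j\wedge d\bar w_j .
\]
Both are supported in $Q_\nu$, and we extend them by zero. In $\ddbar v_\nu$, the terms with one derivative on $\chi$ are $O(\delta/r)$, and those with two are $O(\delta^2/r^2)$. Thus $\ddbar v_\nu=\sigma_\nu+O(\sqrt r)$. Each point lies in at most $N$ of the $Q_\nu$, so $v:=A\sum_\nu v_\nu$ satisfies
\begin{equation}\label{eq:sum}
\theta+\ddbar v\ \ge\ \theta+A\sum_\nu\sigma_\nu-C_2\sqrt r\,\omega
\end{equation}
for some constant $C_2$.

Let $x$ be a point outside the interiors of all the $E_\nu$. The set
\[
\{|z_j|\le3r,\ |w_j-a_\nu|\le\kappa\delta/2\}
\]
lies in the interior of $E_\nu$. Hence $\sigma_\nu(x)\ge0$ for all $\nu$. If $x\notin K$, then \eqref{eq:offK} and \eqref{eq:sum} give $\theta+\ddbar v\ge(c-C_2\sqrt r)\,\omega$ at $x$.

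Suppose that $x\in K$. By maximality, $x$ is at distance less than $r$ from some $x_j$, so $|z_j(x)|\le2r$ and $|w_j(x)|\le2r$. Choose $b\in\delta\ZZ[i]$ with $|w_j(x)-b|\le\delta$. Then $\nu=(j,b)$ is one of our indices, and
\[
\kappa\delta/2<|w_j(x)-a_\nu|\le2\delta .
\]
It follows that $\sigma_\nu\ge i\,dw_j\wedge d\bar w_j$ at $x$. By \eqref{eq:onK}, \eqref{eq:aligned} and \eqref{eq:sum}, we get $\theta+\ddbar v\ge(2c-O(\sqrt r))\,\omega$ at $x$. Both estimates are uniform in $x$, so it remains to take $r$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:concentration}, applied to $\theta+\ddbar u$, gives (i)$\Rightarrow$(ii). A disjoint union of slightly larger open balls is Stein, so (ii)$\Rightarrow$(iii).

Assume (iii). Let $\theta'=\theta+\ddbar v$ be positive outside a compact subset $L$ of a Stein open set $W$. Choose a smooth strictly plurisubharmonic exhaustion $\rho$ of $W$ and $t\in\RR$ with $L\subset\{\rho<t\}$. Choose $B>0$ such that $\theta'+B\,\ddbar\rho>0$ on $\{\rho\le t\}$. Let $\tau$ be a smooth non-decreasing function on $\RR$ with $\tau'=B$ on $(-\infty,t]$ and $\tau=0$ on $[t+1,\infty)$. Then $\tau\circ\rho$ extends by zero to a smooth function on $X$. On $W$ we have
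\[
\theta'+\ddbar(\tau\circ\rho)=\big(\theta'+\tau'(\rho)\,\ddbar\rho\big)+\tau''(\rho)\,i\partial\rho\wedge\bar\partial\rho .
\]
The bracket is positive definite, and the last term vanishes on $\ker\partial\rho$. Outside $W$ the left-hand side equals $\theta'>0$. So it is $1$-positive on $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
If $X$ carries a closed $1$-positive form, it is K\"ahler outside balls by Theorem \ref{thm:main}. (If no ball is needed, we remove an arbitrary one.)

Conversely, let $n\ge3$ and let $\eta$ be a K\"ahler form on the complement of finitely many disjoint closed balls. Around each ball take a thin shell $S=\{1<|z|<1+\varepsilon\}$, so that the enlarged balls are still disjoint. We have $H^2(S,\RR)=0$, and $H^1(S,\Oc)=0$ by \eqref{eq:martineau}. Hence $\eta=\ddbar\varphi$ on $S$ for a smooth real $\varphi$. Multiply $\varphi$ by a cutoff that vanishes near the inner sphere and equals $1$ near the outer one. This yields a smooth closed form on $X$ that satisfies (iii) of Theorem \ref{thm:main}, and therefore (i).

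It remains to show that every compact surface carries a closed $1$-positive form. This is a standard argument. Let $\omega$ be a Hermitian form with $\partial\bar\partial\omega=0$ \cite{Ga77}. Suppose that $\int_X\theta\wedge\omega=0$ for all closed $(1,1)$-forms $\theta$. By the duality between Bott--Chern and Aeppli cohomology \cite{Sc07}, $\omega=\bar\partial a+\partial\bar a$ for a $(1,0)$-form $a$. Then
\[
0=\int_X\big(d(a+\bar a)\big)^2=\int_X\omega^2+2\int_X\partial a\wedge\overline{\partial a}>0,
\]
which is absurd. So there is a closed real $\theta$ with $\int_X\theta\wedge\omega=\int_X\omega^2$. The elliptic operator $u\mapsto\ddbar u\wedge\omega$ has index zero and its kernel consists of the constants. Its image is thus the space of $4$-forms of integral zero. Hence we can solve $(\theta+\ddbar u)\wedge\omega=\omega^2$, and $\theta+\ddbar u$ has a positive eigenvalue at every point.
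\end{proof}

\section{Hodge numbers of pseudoconcave K\"ahler manifolds}\label{sec:hodge}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
Let $S=(\CC^2\setminus\{0\})/(z\sim2z)$ be the Hopf surface, let $T$ be a complex torus of dimension $n-2$, and put $X=S\times T$. The pullback of a K\"ahler form under the submersion $X\to\PP^1\times T$ is closed and $1$-positive. By Theorem \ref{thm:main} and Lemma \ref{lem:complement}, removing suitable balls from $X$ leaves a strongly pseudoconcave K\"ahler manifold $U$.

The surface $S$ has $b_1=h^{0,1}=1$ and $h^{1,0}=h^{2,0}=h^{0,2}=0$. By Lemma \ref{lem:complement} and the K\"unneth formula, $b_1(U)=2n-3$, and for $1\le k\le n-2$,
\[
h^{k,0}(U)=\binom{n-2}k<\binom{n-2}k+\binom{n-2}{k-1}=h^{0,k}(U).
\]

Next let $X'$ be the product of the Iwasawa threefold and a complex torus of dimension $n-3$. It has a global coframe of holomorphic $1$-forms $\phi_1,\dots,\phi_n$ with
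\[
d\phi_3=-\phi_1\wedge\phi_2,\qquad d\phi_j=0\quad(j\ne3).
\]
The form $\sum_{j\ne3}i\phi_j\wedge\bar\phi_j$ is closed and $1$-positive. As before, removing suitable balls from $X'$ leaves a strongly pseudoconcave K\"ahler manifold $U'$. For $1\le k\le n-2$, the holomorphic $k$-form $\phi_3\wedge\dots\wedge\phi_{k+2}$ has nowhere vanishing differential. So the map $E_1^{k,0}\to E_1^{k+1,0}$ in the Hodge spectral sequence of $U'$ is not zero. The terms $E_1^{p,q}$ with $p+q=k$ are finite dimensional by Lemma \ref{lem:complement}. Therefore
\[
b_k(U')=\sum_{p+q=k}\dim E_\infty^{p,q}<\sum_{p+q=k}\dim E_1^{p,q}=\sum_{p+q=k}h^{p,q}(U').\qedhere
\]
\end{proof}

\section{Quotient singularities and fundamental groups}\label{sec:groups}

\subsection{Closed $1$-positive forms on resolutions}

An invariant smooth form does not in general induce a smooth form on a resolution of the quotient. Also, $1$-positivity is not a convex condition, so smoothing need not preserve it. We get around this by first bounding the negative part by a form of rank one that is continuous on the resolution.

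\begin{prop}\label{prop:orbifold}
Let a discrete group $\Gamma$ act holomorphically, effectively, properly discontinuously and cocompactly on a connected complex $n$-fold $Z$. Suppose that $Z$ carries a smooth invariant closed real $(1,1)$-form $\theta$ with $n-1$ positive eigenvalues and one negative eigenvalue at every point. Let $\pi:X\to Y=Z/\Gamma$ be a resolution of singularities obtained by a sequence of blowups. Then $X$ carries a smooth closed $1$-positive form.
\end{prop}

\begin{proof}
Diagonalizing $\theta$ with respect to an invariant Hermitian metric gives a smooth invariant $\theta$-orthogonal splitting $T^{1,0}Z=H\oplus L$. Here $\theta$ is positive on $H$ and negative on the line bundle $L$. Let $\omega$ be the Hermitian metric that equals $\theta$ on $H$ and $-\theta$ on $L$, and makes the splitting orthogonal. For an $L$-valued $(1,0)$-form $\xi$, write $[\xi]$ for the semipositive form $V\mapsto|\xi(V)|^2$. It has rank at most one. If $p$ is the projection onto $L$, then
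\[
\theta=\omega-2[p].
\]

We use the following local model at a point $x\in Z$, with finite stabilizer $\Gamma_x$. Choose a $\Gamma_x$-equivariant holomorphic chart with values in $T^{1,0}_xZ$, sending $x$ to $0$, whose differential at $x$ is the identity. Composing it with $p$ at $x$ gives an equivariant holomorphic function $w_x$ with values in $L_x$. By averaging, choose a smooth equivariant trivialization $e_x$ of $L$ near $x$, with $e_x(y):L_x\to L_y$ and $e_x(x)=\mathrm{id}$. Then $e_x(w_x)$ is an invariant local section of $L$ that vanishes at $x$, and $e_x(dw_x)=p$ at $x$. We always work on $\Gamma_x$-invariant neighborhoods that are disjoint from their other translates, and we extend invariant objects to these translates.

Let $F$ be the set of points $x$ at which $\Gamma_x$ acts non-trivially on $L_x$. It is closed and invariant. Every invariant section of $L$ vanishes on $F$.

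\medskip
\noindent{\bf Step 1.} We make $\theta$ positive near $F$. More precisely, we find a smooth invariant function $u$, and a continuous invariant function $f\ge0$ that vanishes near $F$, such that
\begin{equation}\label{eq:step1}
\theta':=\theta+\ddbar u\ \ge\ \tfrac34\,\omega-f[p].
\end{equation}

Fix a smooth, radial, compactly supported real function $G$ on $\CC$ with $G(\tau)=2|\tau|^2$ near $0$. Fix also an invariant unitary connection $\nabla$ on $L$, and let $\varepsilon\in(0,1)$. Cover $F$ by finitely many orbits of neighborhoods on which $|\nabla(e_x(w_x))-p|<\varepsilon$. Glue these sections with a smooth invariant partition of unity. They all vanish on $F$, so the derivatives of the partition of unity do not contribute there. We obtain an invariant section $\zeta$ of $L$, on an invariant neighborhood $W$ of $F$, such that
\[
\zeta|_F=0,\qquad|\nabla\zeta-p|<2\varepsilon\quad\text{on }W .
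\]
Let $\chi$ be a smooth invariant function with values in $[0,1]$, supported in $W$ and equal to $1$ near $F$. For $\delta>0$ put
\[
u=\delta^2\chi\,G(\zeta/\delta).
\]
Here $\zeta$ is read in a local unitary frame of $L$. Since $G$ is radial, the choice of frame does not matter.

On the support of $u$ we have $|\zeta|=O(\delta)$. In a fixed finite family of such frames, it follows that $\partial\zeta-p$ and $\bar\partial\zeta$ are $O(\varepsilon)+O_\varepsilon(\delta)$ there. The chain rule now gives
\[
\ddbar u=\chi\,G_{\tau\bar\tau}(\zeta/\delta)\,[p]+O(\varepsilon)+O_\varepsilon(\delta).
\]
The constant in $O(\varepsilon)$ depends only on $G$ and $n$, and the constant in $O_\varepsilon(\delta)$ is independent of $\delta$. Choose first $\varepsilon$ and then $\delta$ small. Then \eqref{eq:step1} holds with
\[
f=\max\big(0,\ 2-\chi\,G_{\tau\bar\tau}(\zeta/\delta)\big).
\]
This function vanishes near $F$, because $G_{\tau\bar\tau}=2$ near $0$.

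\medskip
\noindent{\bf Step 2.} We replace $f[p]$ by a form that descends. If $x\in\operatorname{supp}f$, then $\Gamma_x$ acts trivially on $L_x$. After identifying $L_x$ with $\CC$, the function $w_x$ is invariant. So it is a holomorphic function on an open subset of $Y$, and $e_x$ is an invariant local frame of $L$. Using a fine invariant partition of unity, we can approximate $p$ uniformly on $\operatorname{supp}f$ by a finite sum
\[
\xi=\sum_j dh_j\otimes s_j .
\]
Here $h_j$ is holomorphic on an open subset $Y_j\subset Y$, and $s_j$ is a smooth invariant section of $L$ supported over a compact subset of $Y_j$. For a good enough approximation, \eqref{eq:step1} gives
\begin{equation}\label{eq:step2}
\theta'\ge\tfrac12\,\omega-f[\xi],\qquad
f[\xi]=\sum_{j,k}a_{jk}\,i\,dh_j\wedge d\bar h_k,\qquad a_{jk}=f\,\langle s_j,s_k\rangle .
\end{equation}
The $a_{jk}$ are continuous functions on $Y$, compactly supported in $Y_j\cap Y_k$. They form a semipositive matrix of rank at most one. Consequently
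\[
\beta=\sum_{j,k}(a_{jk}\circ\pi)\;i\,d(h_j\circ\pi)\wedge d\overline{(h_k\circ\pi)}
\]
is a continuous semipositive form on $X$ of rank at most one.

\medskip
\noindent{\bf Step 3.} We pass to $X$ and regularize. Choose finitely many local holomorphic embeddings $\Phi_l$ of $Y$ into affine spaces, with a subordinate continuous partition of unity $\chi_l$. The expression $\sum_l\chi_l\,\ddbar|\Phi_l|^2$ defines a continuous invariant form on $Z$, which is at most $C\omega$ for some $C>0$. It also defines a continuous semipositive form $\eta$ on $X$, whose kernel at each point is $\ker d\pi$.

By averaging, $\theta'$ has smooth local potentials that are invariant under the stabilizers. Their differences are locally real parts of invariant holomorphic functions. These potentials descend to continuous functions on open subsets of $Y$. Their pullbacks to $X$ have pluriharmonic differences, so they define a closed current $T$ with continuous local potentials. By \eqref{eq:step2},
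\begin{equation}\label{eq:step3}
T\ge(2C)^{-1}\eta-\beta
\end{equation}
outside a proper analytic subset $\Sigma$ of $X$.

Locally, a potential of $T$ plus a large multiple of $|z|^2$ is continuous, and is plurisubharmonic off $\Sigma$. It is therefore plurisubharmonic across $\Sigma$. So the part of $T$ carried by $\Sigma$ is positive, and \eqref{eq:step3} holds on all of $X$.

Since $\pi$ is a composition of blowups, there is a relatively ample line bundle on $X$. It has a smooth metric whose curvature form $\gamma$ is positive definite on $\ker d\pi$ at each point. The form $\eta$ is bounded below by a positive constant on the compact set of unit vectors $V$ with $\gamma(V)\le0$. Hence $\alpha=(2C)^{-1}\eta+s\gamma$ is positive definite for small $s>0$. Apply Theorem \ref{thm:reg} to $T+s\gamma\ge\alpha-\beta$. We obtain a smooth closed form $\theta_X\ge\frac12\alpha-\beta$. Since $\beta$ has rank at most one, $\theta_X$ is $1$-positive.
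\end{proof}

\subsection{Proof of Theorem \ref{thm:groups}}

We use three known results. All fundamental groups below are those of the underlying topological spaces.
\begin{itemize}
\item[(a)] For every finitely presented group $G$ there is a discrete cocompact group $\Gamma$ of orientation preserving isometries of real hyperbolic space $\mathbf H^4$ such that $\pi_1(\mathbf H^4/\Gamma)\simeq G$ (Panov--Petrunin \cite{PP12}; see also \cite{FP13}).
\item[(b)] If $\Gamma$ acts properly discontinuously on a simply connected manifold $M$, then $\pi_1(M/\Gamma)$ is the quotient of $\Gamma$ by the subgroup generated by the elements that have a fixed point (Armstrong \cite{Ar68}).
\item[(c)] A resolution of a normal complex space with quotient singularities induces an isomorphism of fundamental groups (Koll\'ar \cite[Theorem 7.8]{Ko93}).
\end{itemize}

Let $q(z)=|z_0|^2+|z_1|^2-|z_2|^2-|z_3|^2$, and consider
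\[
Z=\{[z]\in\PP^3:\ q(z)>0\},\qquad\theta=-\ddbar\log q .
\]
The closed form $\theta$ is invariant under $U(2,2)$, which acts transitively on $Z$. At $[1:0:0:0]$, in the affine chart $z_0=1$, it equals
\[
-i\,dz_1\wedge d\bar z_1+i\,dz_2\wedge d\bar z_2+i\,dz_3\wedge d\bar z_3 .
\]
So it has two positive eigenvalues and one negative eigenvalue everywhere.

The manifold $Z$ is the twistor space of $\mathbf H^4$. To recall this, regard $\CC^4$ as a quaternionic plane, and send a complex line to the quaternionic line that it spans. The $q$-positive quaternionic lines form $\mathbf H^4$, and we get a fibration $Z\to\mathbf H^4$ with fiber $\PP^1$. It is equivariant under $Sp(1,1)/\{\pm1\}$. This is the group of orientation preserving isometries of $\mathbf H^4$, and it acts holomorphically on $Z$, preserving $\theta$. In particular, $Z$ is simply connected.

Given $G$, take $\Gamma$ from (a). It acts effectively, properly discontinuously and cocompactly on $Z$. Every automorphism of $\PP^1$ has a fixed point. Hence an element of $\Gamma$ has a fixed point in $Z$ if and only if it has one in $\mathbf H^4$. By (b),
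\[
\pi_1(Z/\Gamma)\simeq\pi_1(\mathbf H^4/\Gamma)\simeq G .
\]
By Hironaka's theorem there is a resolution $X\to Z/\Gamma$ obtained by a sequence of blowups, and $\pi_1(X)\simeq G$ by (c). Proposition \ref{prop:orbifold} provides a closed $1$-positive form on $X$. Adding the Fubini--Study form, we get one on $X\times\PP^{n-3}$. This $n$-fold has fundamental group $G$, and it is K\"ahler outside balls by Corollary \ref{cor:char}. By Lemma \ref{lem:complement}, the complement of the balls is strongly pseudoconcave and has fundamental group $G$. \qed

\end{document}
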